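\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{One plasmonic resonance determines a small object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies whether an object is determined by the shift that it induces in one resonant frequency of a movable plasmonic particle. In the planar quasi-static model, Ammari, Ruiz, Yu and Zhang expanded this shift in the generalized polarization tensors of the object and proposed an approximate reconstruction. We prove exact uniqueness from the same kind of data. One dipolar resonance of an elliptic particle, measured on any open set of translations, determines all the contracted tensors of a small object, and hence its permittivity. The permittivity is an arbitrary bounded, uniformly positive function, and the admissible size does not depend on the contrast. The result is nonlinear: the linear system underlying the earlier reconstruction is singular from order eight on. If the particle may also be rotated, uniqueness holds for objects of any size, for every mode of an ellipse, and for a dense class of other particles.
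\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35C20, 47A55.}

\section{Introduction}

The far field of an object much smaller than the wavelength says little about its shape. Plasmonic sensing addresses this by placing a known metallic particle, the sensor, near the object. The near-field interaction displaces the resonant frequencies of the sensor, and the displacement can be observed from far away. Moving the sensor produces one real function of two variables for each resonance. The basic question is whether this function determines the object.

Ammari, Ruiz, Yu and Zhang \cite{part1} analyzed this experiment for a homogeneous inclusion of size $\delta\ll1$ at distance of order one from the sensor. They expanded the shift in the contracted generalized polarization tensors (CGPTs) of the inclusion. They then approximated the tensors of order at most $k$ by solving a sequence of linear systems, and tested the method with one resonance of a translated ellipse. The invertibility of the systems is not proved there. Their sequel \cite{part2} treats a circular sensor close to the inclusion, by a conformal map and a perturbation argument. We know of no uniqueness theorem for these data.

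In this paper we prove one. If the sensor is an ellipse other than a disk, then either of its two dipolar resonances, known on an open set of translations, determines every permittivity that differs from the background only in a disk of radius $\delta_0$ (Theorem \ref{thm-main}). The radius $\delta_0$ depends only on the sensor and on its minimal distance from the object. No limit $\delta\to0$ is taken, and nothing is assumed about regularity, topology, or the sign and size of the contrast. With rotations as well as translations, we remove the restriction on the size and allow more general sensors (Theorem \ref{thm-rot}).

The first result cannot be obtained by inverting the systems of \cite{part1}. For the ellipse, they are singular for $k\ge8$, whatever positions are used (Proposition \ref{prop-sing}). The missing information lies in the multiple scattering between the object and the sensor. To extract it, we complexify the position and continue the resonance between the foci, to infinity on a second sheet. There the strength of the multiple scattering depends transcendentally on the position, and we show that it can be treated as an independent variable. The single and double scattering terms are thus determined separately, and together they determine the tensors.

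Several related works should be mentioned. The passage from all CGPTs to an inhomogeneous coefficient is due to Ammari, Deng, Kang and Lee \cite{ADKL}, and rests on the theorem of Astala and P\"aiv\"arinta \cite{AP}. Hanke, Hyv\"onen and Reusswig \cite{HHR} showed by complex analysis that the backscatter of one moving pair of electrodes determines an insulating cavity. In one dimension, Zhao, Qi and Chen \cite{ZQC} recover a potential from one eigenvalue by varying the position and the strength of a point interaction. Recovering the plasmonic particle itself from its resonances is a different problem \cite{APRYZ}, for which Ammari and Colbrook \cite{AC} recently obtained both counterexamples and uniqueness in finite-dimensional families.

The paper is arranged as follows. Section \ref{sec-prelim} collects facts on plasmonic modes and CGPTs. Section \ref{sec-forward} describes the resonances of the coupled system and their analytic continuation. Section \ref{sec-inverse} states and proves the uniqueness theorems. We close with the questions that remain open.

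\section{Preliminaries}\label{sec-prelim}

We identify $\mathbb R^2$ with $\mathbb C$, normalize the background permittivity to $1$, and write $G(x,y)=\frac1{2\pi}\log|x-y|$ and $B_\delta=\{|x|<\delta\}$.

\subsection{Layer potentials and plasmonic modes}

The sensor $D_2$ is a bounded, simply connected, smooth domain. Let $\cS$ and $\mathcal K^*$ be its single layer potential and Neumann--Poincar\'e operator, so that $\p_\nu\cS\varphi|_\pm=(\pm\frac12+\mathcal K^*)\varphi$. Let $\mathcal H^*$ be the space of mean-zero densities in $H^{-1/2}(\p D_2)$, with inner product $-\int_{\p D_2}\varphi\,\cS\psi$. On this space $\mathcal K^*$ is compact and self-adjoint. It has a real orthonormal eigenbasis $\varphi_j$, with eigenvalues $|\lambda_j|<\frac12$; see \cite{book,AK}.

Outside $D_2$ we write
\[
f_j=(\tfrac12-\lambda_j)^{1/2}\cS\varphi_j=F_j+\overline{F_j},
\]
where $F_j$ is holomorphic and $F_j(\infty)=0$. By Green's formula, the gradients $\nabla f_j$ are orthogonal in $L^2(\mathbb C\setminus D_2)$, with squared norms $\frac14-\lambda_j^2$. For $c\in\ell^2$ we put $F_c=\sum c_jF_j$. Then $|F_c(x)|\le C\|c\|/|x|$ for large $x$.

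\subsection{The ellipse}

After a similarity, an ellipse other than a disk has foci $\pm2$, and its exterior is parametrized by
\[
x=u+1/u,\qquad 0<|u|<\sqrt q,
\]
for some $q\in(0,1)$. The eigenvalues are $\pm q^l/2$, $l\ge1$, and are simple. The corresponding exterior fields are multiples of $\Re u^l$ and $\Im u^l$ \cite{AK}. Both have Dirichlet integral $\pi lq^l$, so the normalized modes for $q^l/2$ and $-q^l/2$ are
\begin{equation}\label{modes}
f_l^{+}=\kappa_l\Re u^l,\qquad f_l^{-}=\kappa_l\Im u^l,\qquad
\kappa_l^2=\frac{1-q^{2l}}{4\pi lq^l}.
\end{equation}
The two modes with $l=1$ are called \emph{dipolar}. They are the ones excited by a uniform field.

\subsection{Contracted generalized polarization tensors}

Let $\mathcal E_\delta$ be the set of real $\eps_1\in L^\infty(\mathbb C)$ with $\operatorname{ess\,inf}\eps_1>0$ and $\eps_1=1$ outside $B_\delta$. An \emph{object} is an element of $\mathcal E_\delta$. A tilde marks the quantities attached to a second object.

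For $h$ harmonic near $\overline{B_\delta}$, let $w_h$ be the finite-energy solution, vanishing at infinity, of $\nabla\cdot\eps_1\nabla w_h=-\nabla\cdot(\eps_1-1)\nabla h$. The form
\[
Q(h,g)=\int(\eps_1-1)\nabla(h+w_h)\cdot\nabla g
\]
is symmetric, and we take it to be complex bilinear. We have
\begin{equation}\label{wh}
w_h(x)=Q(h,G(x,\cdot)),\qquad |x|>\delta.
\end{equation}
The CGPTs, in complex form, are
\[
A_{mn}=Q(x^m,x^n),\qquad H_{mn}=Q(x^m,\bar x^n),\qquad m,n\ge1.
\]
Their \emph{order} is $m+n$. For a homogeneous inclusion, the pair $(A_{mn},H_{mn})$ is equivalent to the real $2\times2$ matrix $M_{m,n}$ of \cite{part1}. The next lemma is essentially known \cite{ADKL}.

\begin{lem}\label{lem-gpt}
Let $\eps_1,\wt\eps_1\in\mathcal E_\delta$.
\begin{enumerate}
\item[(a)] $|Q(h,g)|\le2\|\nabla h\|_{L^2(B_\delta)}\|\nabla g\|_{L^2(B_\delta)}$. In particular, $|A_{mn}|$ and $|H_{mn}|$ are at most $4\pi\sqrt{mn}\,\delta^{m+n}$.
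\item[(b)] If $A=\wt A$ and $H=\wt H$, then $\eps_1=\wt\eps_1$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For real $h$, $Q(h,h)$ is the minimum over $w$ of
\[
\int(\eps_1-1)|\nabla(h+w)|^2+\int|\nabla w|^2,
\]
so it is nondecreasing in $\eps_1$. If $\eps_1$ equals a constant $\kappa>0$ on $B_\delta$, its value is $2\frac{\kappa-1}{\kappa+1}\|\nabla h\|^2_{L^2(B_\delta)}$. Comparison with constants and the symmetry of $Q$ give the bound.

(b) Expanding in harmonic polynomials gives $Q=\wt Q$. Let $V$ solve $\nabla\cdot\eps_1\nabla V=0$ in $B_{2\delta}$. In the annulus $\delta<|x|<2\delta$ it is harmonic with zero flux. Splitting its Laurent series there gives $V=h+w_h$, with $h$ harmonic in $B_{2\delta}$. By \eqref{wh}, $h+\wt w_h$ is a solution for $\wt\eps_1$ with the same Cauchy data on $\p B_{2\delta}$. By \cite{AP}, a bounded measurable conductivity on a disk with a positive lower bound is determined by its Dirichlet-to-Neumann map.
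\end{proof}

\section{The forward problem}\label{sec-forward}

\subsection{Resonances of the coupled system}

We use coordinates attached to the sensor and center the object at $z$, where $\dist(z,D_2)>\delta$. Varying $z$ amounts to translating the sensor. Put $Q_z(h,g)=Q(h(z+\cdot),g(z+\cdot))$.

Following \cite{part1}, we represent the field by a single layer potential on $\p D_2$ whose kernel is the Green function of the object, $G(x,y)+Q_z(G(x,\cdot),G(y,\cdot))$. Let $\eps_2$ be the permittivity of the sensor, a known function of the frequency, and let $\lambda=\frac{\eps_2+1}{2(\eps_2-1)}$. Without an incident field, the transmission condition reads
\[
\lambda\varphi=\mathcal K^*\varphi+\p_\nu w,\qquad w(x)=Q_z(\cS\varphi,G(x,\cdot)).
\]
Since $w$ is harmonic in $D_2$, Green's formula gives
$(\p_\nu w,\varphi_j)_{\mathcal H^*}=(\frac12-\lambda_j)Q_z(\cS\varphi,\cS\varphi_j)$.
Writing $\varphi=\sum c_j(\frac12-\lambda_j)^{1/2}\varphi_j$, we find that the resonant values of $\lambda$ are the eigenvalues on $\ell^2$ of the real symmetric matrix
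\begin{equation}\label{T}
T(z)=\big(\lambda_j\delta_{jl}+Q_z(f_j,f_l)\big)_{j,l}.
\end{equation}
By Lemma \ref{lem-gpt}(a), $\|T(z)-T(\infty)\|\le C(D_2,d)\,\delta^2$ when $\dist(z,D_2)>d\ge2\delta$. For any fixed $\delta$, this norm is $O(|z|^{-4})$, uniformly over $\mathcal E_\delta$.

\begin{definition}[Spectroscopic data]\label{def-data}
Let $\lambda_j$ be simple. Suppose that $\|T(z)-T(\infty)\|$ is less than half the distance from $\lambda_j$ to the rest of the spectrum of $\mathcal K^*$. The \emph{resonance issued from} $\lambda_j$ is the eigenvalue $\Lambda(z)$ of $T(z)$ nearest to $\lambda_j$.
\end{definition}

The shift measured in \cite{part1} is $\lambda_j-\Lambda(z)$. The eigenvalue $\Lambda(z)$ is simple, and hence real-analytic in $z$ \cite{Kato}. It is defined on $\{\dist(z,D_2)>d\}$ if $\delta$ is small, and for large $z$ whatever $\delta$ is.

\subsection{Complex positions}\label{sub-complex}

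Let $F_j^*(y)=\overline{F_j(\bar y)}$. In \eqref{T}, replace $f_j(z+x)$ by $F_j(z+x)+F_j^*(\zeta+\bar x)$, and similarly for $f_l$. This gives a complex symmetric operator $T(z,\zeta)$, holomorphic in $(1/z,1/\zeta)$ near $(0,0)$, with $T(z,\bar z)=T(z)$. Its simple eigenvalue $\Lambda(z,\zeta)$ near $\lambda_j$ is holomorphic too. A holomorphic function is determined by its values on $\zeta=\bar z$. Therefore
\begin{equation}\label{holpart}
\Lambda(z)=\wt\Lambda(z)\ \text{for large }z
\quad\Longrightarrow\quad
\Lambda(z,\infty)=\wt\Lambda(z,\infty)\ \text{for large }z.
\end{equation}
The operator $T(z,\infty)$ involves only the tensors $A_{mn}$.

\subsection{A scalar equation for the ellipse}

In the rest of this section, $D_2$ is the ellipse above and $\Lambda$ is issued from $q/2$ or from $-q/2$. Constants in estimates involving $\delta$, and all smallness conditions on $\delta$, depend only on $q$. Put
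\[
L=\log q^{-2},\quad \omega=\frac{2\pi}L,\quad \eta_0=\frac{\min(1,\omega)}2,\quad
\mu(\eta)=q^{2\eta-2}-1,\quad \beta=\frac{\mu(0)}{4\pi L}>0.
\]
Let $\chi(\xi,X)=1+X+O(\xi^2)$ be the solution near $1$ of
\[
\chi+\xi^2/\chi=1+\xi^2+X.
\]
Fix $\rho,\xi_0\in(0,\frac1{10})$ such that $\chi$ is holomorphic and $|\chi-1|<\frac14$ for $|\xi|\le\xi_0$ and $|X|\le2\rho$. Define $t_0$ by $e^{-t_0}=\xi_0/2$.

Let $\cW$ be the space of series $g=\sum_{n\ge0}g_nx^n$ with norm $\sum|g_n|\rho^n$. Its dual $\cW'$ is a space of sequences, with pairing $v\cdot g=\sum v_ng_n$. A bounded holomorphic kernel $k(x,y)$ on $|x|,|y|<2\rho$ maps $\cW'$ to $\cW$ through its Taylor coefficients, with norm at most $4\sup|k|$. Define
\[
\sA_{mn}=\frac{A_{m+1,n+1}}{(m+1)(n+1)},\qquad m,n\ge0.
\]
For $\delta\le\rho$, the map $\sA:\cW\to\cW'$ has norm at most $4\pi\delta^2$, and $Q(h,g)=\sA h'\cdot g'$ for holomorphic $h,g$.

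We move along the path
\[
u=ie^t,\qquad z=u+1/u=2i\sinh t,\qquad t\in\mathbb R.
\]
It starts at infinity outside the ellipse, passes between the foci at $t=0$, and ends at infinity on the second sheet of $u(z)$. Let $u_x$ be the solution of $u_x+1/u_x=z+x$ with $u_0=ie^t$. Set
\[
E(x)=\p_xu_x,\qquad E_p(x)=E(x)\,(u_x/u_0)^{-p},\qquad U=u_xu_y.
\]
We have $(\p_x\log u_x)^{-2}=(z+x)^2-4$ and $|z\pm2|=2\cosh t$. It follows that, for $|x|,|y|\le2\rho$,
\begin{equation}\label{path}
|\log(u_x/u_0)|\le\tfrac15,\qquad |\arg(-U)|\le\tfrac25,\qquad |E|\le C\min(1,e^{2t}).
\end{equation}
For a kernel $k$ with $\|k\sA\|<1$, put
\[
\cR[k]=\sA(I-k\sA)^{-1}E\cdot E.
\]
The resolvent identity gives, whenever both values of $\cR$ are defined,
\begin{equation}\label{rankone}
\cR[k+c\,E\otimes E]\,(1-c\,\cR[k])=\cR[k],\qquad c\in\mathbb C.
\end{equation}

The response of the sensor is described by the kernel
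\begin{equation}\label{k}
k=\frac{E\otimes E}{4\pi}\bigg[\frac1{(1-U)^2}+\frac{\mu(\eta)}{1-q^{2\eta}}
+\mu(\eta)\sum_{n\ge0}q^{2n\eta}\Big(\frac1{(1-q^{2n}U)^2}-1\Big)\bigg].
\end{equation}
We remove its pole at $\eta=0$ by setting
\[
k^+=k-\frac\beta\eta\,E\otimes E.
\]
By \eqref{path}, $k^+$ is holomorphic in $\eta$, real-analytic in $t$, and bounded for $|\eta|\le\eta_0$ and $t\le t_0+1$.

\begin{prop}\label{prop-scalar}
For small $\delta$ and $t\le t_0+1$, the equation
\begin{equation}\label{scalar}
\eta=\beta\,\cR[k^+]
\end{equation}
has a unique solution $\eta(t)$ in $|\eta|<\eta_0$. It is real-analytic in $t$ and is $O(\delta^2)$. For $t$ near $-\infty$,
\[
4\Lambda(2i\sinh t,\infty)^2=q^{2-2\eta(t)}.
\]
\end{prop}

\begin{proof}
The right side of \eqref{scalar} is $O(\delta^2)$. Rouch\'e's theorem and the implicit function theorem give the first two assertions.

For large $z$, let $(c_l^+,c_l^-)_{l\ge1}$ be an eigenvector of $T(z,\infty)$ for $\Lambda=\Lambda(z,\infty)$. By \eqref{modes}, its field is $h=\sum a_lu_x^l$ with $a_l=\kappa_l(c_l^+-ic_l^-)/2$, and
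\[
(2\Lambda-q^l)c_l^+=\kappa_lQ(h,u_x^l),\qquad (2\Lambda+q^l)c_l^-=-i\kappa_lQ(h,u_x^l).
\]
Hence
\begin{equation}\label{al}
(4\Lambda^2-q^{2l})a_l=\frac{1-q^{2l}}{4\pi l}\,Q(h,u_x^l).
\end{equation}
The eigenvector is close to a dipolar mode, so we may normalize $a_1=1$. Define $\eta$ near $0$ by $4\Lambda^2=q^{2-2\eta}$. Then
\[
\frac{1-q^{2l}}{4\Lambda^2-q^{2l}}=1+\frac{\mu(\eta)}{1-q^{2(l-1+\eta)}},
\]
and expanding \eqref{k} in powers of $U$ gives
\[
k=\sum_{l\ge1}\frac{1-q^{2l}}{4\pi l(4\Lambda^2-q^{2l})}\,\p_xu_x^l\,\p_yu_y^l.
\]
The term $l=1$ has the form $(\beta/\eta+r(\eta))E\otimes E$, with $r$ holomorphic. Let $k_2$ be the sum of the other terms. The equations \eqref{al} with $l\ge2$ give $h'=E+k_2\sA h'$. The equation with $l=1$ then reads $\cR[k_2]=\eta/(\beta+r\eta)$. Since $k^+=k_2+rE\otimes E$, \eqref{rankone} yields \eqref{scalar}. These last identities also hold when $\eta=0$.
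\end{proof}

\subsection{The two ends of the path}\label{sub-ends}

For $j\in\mathbb Z$ let $p_j=\eta-i\omega j$, and put $b(p)=\pi(1-p)/(L\sin\pi p)$. Define
\begin{align}
k^-&=\frac{E\otimes E}{4\pi}\bigg[\frac1{(1-U)^2}-\mu(\eta)\sum_{n\ge1}\frac{q^{-2n\eta}}{(1-q^{-2n}U)^2}\bigg],\label{kminus}\\
\Pi&=\frac{\mu(\eta)}{4\pi}\sum_{j\in\mathbb Z}b(p_j)e^{ij\theta}E_{p_j}\otimes E_{p_j}-\frac\beta\eta\,E\otimes E.\label{Pi}
\end{align}
Since $b(p_j)=O(|j|e^{-\pi\omega|j|})$, the last series converges for $|\Im\theta|<\omega$. The pole of its term $j=0$ is cancelled. Thus both kernels are holomorphic for $|\eta|\le\eta_0$. Note that each Fourier coefficient of $\Pi$ with $j\ne0$ has rank one.

\begin{lem}
With $\tau=e^{-2\eta t}$ and $\theta=2\omega t$, we have
\begin{equation}\label{connect}
k^+=k^-+\tau\Pi+\beta\,\frac{\tau-1}\eta\,E\otimes E.
\end{equation}
\end{lem}

\begin{proof}
For $0<\Re p<2$, $\int_{\mathbb R}e^{py}(1+e^y)^{-2}dy=\Gamma(p)\Gamma(2-p)=Lb(p)$. Poisson summation therefore gives, for $0<\Re\eta<2$ and $U<0$,
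\[
\sum_{n\in\mathbb Z}\frac{q^{2n\eta}}{(1-q^{2n}U)^2}=\sum_{j\in\mathbb Z}b(p_j)(-U)^{-p_j}.
\]
This extends to $|\arg(-U)|<\pi$. On the path, $(-U)^{-p_j}E\otimes E=\tau e^{ij\theta}E_{p_j}\otimes E_{p_j}$. For $\Re\eta>0$, the last two terms in the bracket in \eqref{k} add up to $\mu(\eta)\sum_{n\ge0}q^{2n\eta}(1-q^{2n}U)^{-2}$. This proves \eqref{connect} for $\Re\eta>0$, and analytic continuation in $\eta$ finishes the proof.
\end{proof}

At each end of the path we use a small parameter $\xi$ and the variables $X=\xi x$, $Y=\xi y$. Regarding functions and kernels as series in $X,Y$ replaces $\sA$ by
\[
\sA_\xi=(\xi^{m+n}\sA_{mn})_{m,n\ge0}
\]
and leaves $\cR$ unchanged. The operator $\sA_\xi$ is holomorphic for $|\xi|<\xi_0$, with norm at most $4\pi\delta^2$. At $\xi=0$, only its entry $\sA_{00}$ survives.

At the \emph{first end}, $t\to-\infty$, we take $\xi=u_0$. Then $u_x=\xi/\chi$ and
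\begin{equation}\label{end1}
E_p=-\frac{\xi^2\chi^p}{\chi^2-\xi^2}=-\xi^2(1+X)^{p-2}+O(\xi^4).
\end{equation}
The kernels $k^+(\eta,\xi)$ and $\Pi(\eta,\theta,\xi)$ are holomorphic at $\xi=0$ and are $O(\xi^4)$.

At the \emph{second end}, $t\to+\infty$, we take $\xi=1/u_0=-ie^{-t}$. Then $u_x=\chi/\xi$ and
\begin{equation}\label{end2}
E_p=\frac{\chi^{2-p}}{\chi^2-\xi^2}=(1+X)^{-p}+O(\xi^2),\qquad
E=1+\frac{\xi^2}{(1+X)^2}+O(\xi^4).
\end{equation}
The kernels $k^-(\eta,\xi)$ and $\Pi(\eta,\theta,\xi)$ are bounded and holomorphic for $|\eta|\le\eta_0$, $|\Im\theta|<\omega$ and $|\xi|<\xi_0$. Moreover $k^-=O(\xi^4)$.

We now regard $\tau$, $\theta$ and $\xi$ as independent variables.

\begin{prop}\label{prop-Psi}
Let $\delta$ be small, $|\tau|<e^9$, $|\Im\theta|<\omega$ and $|\xi|<\xi_0$. At the second end, the equation
\begin{equation}\label{Psi}
\eta=\beta\tau\,\cR[k^-+\tau\Pi]
\end{equation}
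has a unique solution $\eta=\Psi(\tau,\theta,\xi)$ in $|\eta|<\eta_0$. The function $\Psi$ is holomorphic and $2\pi$-periodic in $\theta$, and
\begin{equation}\label{Psiest}
\Psi=\beta\tau\big(\sA_{00}(1+O(\delta^2))+O(\delta^2|\xi|)\big).
\end{equation}
For $t_0\le t\le t_0+1$,
\begin{equation}\label{overlap}
\eta(t)=\Psi\big(e^{-2t\eta(t)},2\omega t,-ie^{-t}\big).
\end{equation}
\end{prop}

\begin{proof}
The function $\cR[k^-+\tau\Pi]$ is holomorphic and $O(\delta^2)$, so Rouch\'e's theorem applies again. At $\xi=0$ this function equals $\sA_{00}/(1-\tau\Pi_{00}\sA_{00})$. The Schwarz lemma in $\xi$ gives \eqref{Psiest}. Finally, \eqref{connect} and \eqref{rankone} turn \eqref{scalar} into \eqref{Psi}, which proves \eqref{overlap}.
\end{proof}

\section{The inverse problem}\label{sec-inverse}

Our main result concerns a sensor that is only translated.

\begin{thm}\label{thm-main}
Let $D_2$ be an ellipse other than a disk, and let $d>0$. There is $\delta_0=\delta_0(D_2,d)>0$ with the following property. Let $\eps_1,\wt\eps_1\in\mathcal E_{\delta_0}$, and let $\Lambda,\wt\Lambda$ be the resonances issued from one of the two dipolar eigenvalues. If $\Lambda=\wt\Lambda$ on a nonempty open subset of $\{z:\dist(z,D_2)>d\}$, then the two objects have the same CGPTs of all orders, and $\eps_1=\wt\eps_1$ almost everywhere.
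\end{thm}

If the sensor may also be rotated, the data become a function $\Lambda(z;\gamma)$, $|\gamma|=1$. It is obtained by replacing $f_j(z+x)$ by $f_j(z+\gamma x)$ in \eqref{T}.

\begin{thm}\label{thm-rot}
Let $D_2$ be either an ellipse other than a disk, or a simply connected $C^\infty$ domain with a boundary arc that contains no analytic subarc. Let $\lambda_j\ne0$ be a simple eigenvalue and let $\delta>0$ be arbitrary. Take $R$ so large that Definition \ref{def-data} applies to every object in $\mathcal E_\delta$ when $|z|>R$. If two objects in $\mathcal E_\delta$ have the same $\Lambda(z;\gamma)$ on a nonempty open subset of $\{|z|>R\}\times\{|\gamma|=1\}$, then they agree almost everywhere.
\end{thm}

The domains of the second kind are dense among smooth simply connected domains, since one may perturb a boundary by a small, nowhere analytic function.

\subsection{What the first-order shift determines}

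The part of $\Lambda(z)-\lambda_j$ that is linear in the CGPTs is $Q_z(f_j,f_j)$. With $F=F_j$, it equals
\begin{equation}\label{linear}
\sum_{m,n\ge1}\frac2{m!\,n!}\Big(\Re\big(A_{mn}F^{(m)}(z)F^{(n)}(z)\big)+H_{mn}F^{(m)}(z)\overline{F^{(n)}(z)}\Big).
\end{equation}
Step $k$ of the algorithm in \cite[Section 4.1]{part1} inverts the map that sends the tensors of order at most $k$ to the values of the truncated sum \eqref{linear} at finitely many positions.

\begin{prop}\label{prop-sing}
For a dipolar mode of a translated ellipse and $k\ge8$, this map is not injective, for any set of positions.
\end{prop}

\begin{proof}
Here $F$ is a multiple of $u=\frac12(z-\sqrt{z^2-4})$. Consider the six products $u^{(m)}u^{(n)}$ with $2\le m\le n$ and $m+n\in\{4,6,8\}$. Each is an even rational function that is $O(z^{-6})$ at infinity. Its only poles are at $\pm2$, of order at most $7$. So all six lie in the span of the five functions $(z^2-4)^{-r}$, $3\le r\le7$. A linear relation among them gives a symmetric $A\ne0$ for which \eqref{linear}, with $H=0$, vanishes identically.
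\end{proof}

The difficulty lies entirely in $A$. To show this we use an identity of Alessandrini's type \cite{Ale}. If $c$ and $\wt c$ are eigenvectors of symmetric matrices $T$ and $\wt T$ with the same eigenvalue, then
\begin{equation}\label{ale}
\wt c^{\,\mathsf T}(T-\wt T)c=0.
\end{equation}

\begin{prop}\label{prop-H}
For any sensor and any simple eigenvalue $\lambda_j$, if $A=\wt A$ and $\Lambda(z)=\wt\Lambda(z)$ for large $z$, then $H=\wt H$.
\end{prop}

\begin{proof}
Write $F_j(z)=\alpha z^{-r}(1+O(1/z))$, with $\alpha\ne0$ and $r\ge1$. The $j$th column of $T(z)-T(\infty)$ has norm $O(|z|^{-r-3})$. Hence the real eigenvector $c$ with $c_j=1$ differs from the $j$th basis vector by $O(|z|^{-r-3})$. By Cauchy's estimates, the numbers $h_m=F_c^{(m)}(z)/m!$, $m\ge1$, satisfy
\[
|h_m|\le C^m|z|^{-r-m},\qquad h_m=\alpha\binom{-r}mz^{-r-m}\big(1+O_m(|z|^{-1})\big).
\]
The same holds for $\wt h_m$. Since $A=\wt A$, identity \eqref{ale} reads
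\[
\sum_{m,n}(H-\wt H)_{mn}\big(h_m\overline{\wt h_n}+\wt h_m\overline{h_n}\big)=0.
\]
Suppose that $k$ is the lowest order at which $H$ and $\wt H$ differ. Multiply by $|z|^{2r+k}$ and let $z\to\infty$ with argument $\phi$. This gives
\[
\sum_{m+n=k}(H-\wt H)_{mn}\binom{-r}m\binom{-r}ne^{i(n-m)\phi}=0\qquad\text{for all }\phi.
\]
Every coefficient must vanish, a contradiction.
\end{proof}

\subsection{Two non-vanishing lemmas}

We return to the ellipse and to the notation of Subsection \ref{sub-ends}. In this subsection $\eta=0$, so that $p_j=-i\omega j$ and $b(p_j)\ne0$ for $j\ne0$. Error terms in $\xi$ may depend on the objects.

\begin{lem}\label{lem-elem}
The following hold at either end.
\begin{enumerate}
\item[(a)] Let $\mathsf C:\cW\to\cW'$ be bounded and nonzero, and put $\mathsf C_\xi=(\xi^{m+n}\mathsf C_{mn})$. If $g(\xi)\in\cW$ is holomorphic and $g=E+O(|\xi|^4\|E\|)$, then $\mathsf C_\xi g\not\equiv0$.
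\item[(b)] Let $v(\xi)\in\cW'$ be holomorphic, with $v_n(\xi)$ divisible by $\xi^n$ for every $n$. Suppose that $v$ vanishes at $\xi=0$ to a finite order $r\ge0$. Then, for all but finitely many $j$, the function $v\cdot E_{p_j}$ vanishes to order exactly $r+2$ at the first end, and exactly $r$ at the second end.
\end{enumerate}
\end{lem}

\begin{proof}
(a) All Taylor coefficients of $(1+X)^{-2}$ are nonzero. By \eqref{end1} and \eqref{end2}, $\xi^ng_n(\xi)$ vanishes to order exactly $n+2$, except for $n=0$ at the second end, where the order is $0$. These orders increase strictly with $n$. So in a nonzero row of $\mathsf C$, the contribution of the first nonzero entry cannot be cancelled.

(b) Write $v=\xi^r(v^0+O(\xi))$. Then $v^0\ne0$, and $v^0_n=0$ for $n>r$. Hence $v^0\cdot(1+X)^p=\sum_nv^0_n\binom pn$ is a nonzero polynomial in $p$. Now use \eqref{end1} and \eqref{end2}.
\end{proof}

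\begin{lem}\label{lem-nonzero}
Let $\delta$ be small and $\sA\ne0$. At the second end, with $\eta=0$, neither $\cR[k^-+\Pi]$ nor $\cR[k^-]$ vanishes identically as a function of $(\theta,\xi)$.
\end{lem}

\begin{proof}
We first treat together $\cR[k^-+\Pi]$ at the second end and $\cR[k^+-\Pi]$ at the first end. Each has the form $\cR[k_0\pm\Pi]$, where $k_0=O(\xi^4)$ is independent of $\theta$. Put $\sB=\sA_\xi(I-k_0\sA_\xi)^{-1}$ and $v=\sB E$. By Lemma \ref{lem-elem}(a), $v$ vanishes to a finite order $r$. Clearly $\xi^n$ divides $v_n$. Since $\sB$ is symmetric,
\begin{equation}\label{second}
\cR[k_0\pm\Pi]=v\cdot E\pm v\cdot\Pi(I\mp\sB\Pi)^{-1}v.
\end{equation}

Suppose that \eqref{second} vanishes identically. Then $\sB\Pi=O(\xi)$. At the first end this holds because $\Pi=O(\xi^4)$. At the second end, setting $\xi=0$ gives $\sA_{00}=0$, so $\sB=O(\xi)$. Let $r'=r+2$ at the first end and $r'=r$ at the second. For $j\ne0$, the $j$th Fourier coefficient of \eqref{second} is
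\[
\pm\frac{\mu(0)}{4\pi}\,b(p_j)\,(v\cdot E_{p_j})^2+O(\xi^{2r'+1}).
\]
By Lemma \ref{lem-elem}(b), the first term vanishes to order exactly $2r'$ for large $j$. This is a contradiction.

Now suppose that $\cR[k^-]\equiv0$ at the second end. By \eqref{path}, the kernel \eqref{kminus} is real-analytic along the whole path, and
\[
|k^-|\le C\min(1,e^{4t})\Big(1+\sum_{n\ge1}\min(1,q^{4n}e^{-4t})\Big)\le C.
\]
For small $\delta$, $\cR[k^-]$ is therefore real-analytic in $t\in\mathbb R$, and so it vanishes for every $t$. At $\eta=0$, \eqref{connect} reads
\[
k^-=k^+-\Pi+2\beta t\,E\otimes E.
\]
By \eqref{rankone}, $\cR[k^+-\Pi]=0$ at $(\theta,\xi)=(2\omega t,ie^t)$ for all $t$ near $-\infty$. Fix a real $\theta$ and take $t=(\theta-2\pi n)/(2\omega)$ with $n\to\infty$. By periodicity, the zeros in $\xi$ accumulate at $0$. Thus $\cR[k^+-\Pi]\equiv0$ at the first end, which we have just excluded.
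\end{proof}

\subsection{Separating the orders of multiple scattering}

The data give $\Psi$ only along the curve \eqref{overlap}. The next proposition shows that this is enough.

\begin{prop}\label{prop-free}
Let $\delta$ be small and $\sA\ne0$. If $\eta(t)=\wt\eta(t)$ on $[t_0,t_0+1]$, then $\Psi\equiv\wt\Psi$.
\end{prop}

\begin{proof}
Put $\Delta=\Psi-\wt\Psi$. For $t\ge t_0$ and $\Re s>-9$, set
\[
W(s,t)=s-2t\,\Psi(e^{-s},2\omega t,-ie^{-t}),\qquad Z(s,t)=\Delta(e^{-s},2\omega t,-ie^{-t}).
\]
By \eqref{overlap}, $s=2t\eta(t)=O(\delta^2)$ is a common zero of $W$ and $Z$ when $t\in[t_0,t_0+1]$. With $J=2\beta t\sA_{00}$, estimate \eqref{Psiest} gives
\begin{equation}\label{lambert}
e^sW=se^s-J+O\big(\delta^2(1+|J|)\big).
\end{equation}

\emph{Step 1: a common zero exists for every $t\ge t_0$.}
Zeros of $W$ may collide, so we argue as follows. Let $V_t$ be disks or rectangles that vary continuously with $t$ in an interval, and suppose that $W(\cdot,t)$ has no zero on $\p V_t$. Take the product of $Z(s,t)$ over the zeros $s\in V_t$ of $W(\cdot,t)$, with multiplicity. This product is real-analytic in $t$, because the power sums of these values of $Z$ are contour integrals. Hence, if $V_t$ contains a common zero for all $t$ in a subinterval, it contains one throughout the interval.

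First take $V_t=\{|s|<\frac12\}$ on the interval where $|J|\le\frac1{10}$. For small $\delta$, this interval contains $[t_0,t_0+1]$. On $\p V_t$ we have $|se^s|>0.3$, so $W\ne0$ there by \eqref{lambert}. If $\sA_{00}=0$, this covers all $t\ge t_0$.

If $\sA_{00}\ne0$, consider also the interval where $|J|\ge\frac1{20}$. It overlaps the first one, and $\arg J$ is constant. Choose $y_+\in[\pi,3\pi)$ and $y_-\in(-3\pi,-\pi]$ with $y_\pm\equiv\arg J\pm\frac\pi2\pmod{2\pi}$. Take
\[
V_t=\{-8<\Re s<2+\log(1+|J|),\ \ y_-<\Im s<y_+\},
\]
which contains the previous disk. On its left side, $|se^s|\le(8+3\pi)e^{-8}<|J|/2$. On its right side, $|se^s|>2|J|$. On its horizontal sides, $\Re(se^s/J)<0$. So $|se^s-J|\ge|J|/2$ on $\p V_t$, and $W\ne0$ there for small $\delta$. This completes Step 1.

Fix a real $\theta$. For large $n$, put $t_n=(\theta+2\pi n)/(2\omega)$ and $\xi_n=-ie^{-t_n}$. Let $s_n\in V_{t_n}$ be a common zero, and put $\tau_n=e^{-s_n}$. Then
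\begin{equation}\label{zeros}
\Delta(\tau_n,\theta,\xi_n)=0,\qquad s_n=2t_n\Psi(\tau_n,\theta,\xi_n).
\end{equation}

\emph{Step 2: the case $\sA_{00}\ne0$.}
By \eqref{lambert}, $|s_ne^{s_n}|\to\infty$. Since $s_n\in V_{t_n}$, it follows that $\tau_n\to0$ and $|\tau_n|\ge c/t_n$ for some $c>0$. If $\Delta(\cdot,\theta,\cdot)\not\equiv0$, write it as $\xi^m(\Delta_m(\tau)+O(\xi))$ with $\Delta_m\not\equiv0$. For large $n$, $|\Delta_m(\tau_n)|$ is bounded below by a negative power of $t_n$. But \eqref{zeros} gives $\Delta_m(\tau_n)=O(e^{-t_n})$. This contradiction shows that $\Delta(\cdot,\theta,\cdot)\equiv0$.

\emph{Step 3: the case $\sA_{00}=0$.}
If $\Psi(1,\cdot,\cdot)$ vanished identically, \eqref{Psi} would contradict Lemma \ref{lem-nonzero}. Thus, for $\theta$ outside a discrete set,
\[
\Psi(1,\theta,\xi)=c\,\xi^r(1+O(\xi)),\qquad c\ne0.
\]
By \eqref{Psiest}, $\Psi=O(\xi)$, so $r\ge1$. Also, since $|s_n|<\frac12$, Cauchy's estimate gives
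$\Psi(\tau_n,\theta,\xi_n)=\Psi(1,\theta,\xi_n)+O(|\xi_ns_n|)$. As $t_n\xi_n\to0$, \eqref{zeros} yields
\[
\tau_n-1=-2c\,t_n\xi_n^r\,(1+o(1)).
\]
Suppose that $\Delta(\tau,\theta,\xi)=\sum\Delta_{lm}(\tau-1)^l\xi^m$ is not identically zero. Let $N$ be the least value of $rl+m$ with $\Delta_{lm}\ne0$. Among the nonzero terms with $rl+m=N$, take the one with the largest $l$. At $(\tau_n,\xi_n)$ its size is comparable to $t_n^l|\xi_n|^N$. The other terms with $rl+m=N$ are smaller by a factor $O(1/t_n)$. The remaining terms sum to $O((t_n|\xi_n|)^{N+1})$. This contradicts \eqref{zeros}.

In both cases $\Delta(\cdot,\theta,\cdot)\equiv0$ for a dense set of real $\theta$. Hence $\Delta\equiv0$.
\end{proof}

\subsection{Recovery of the object from translations}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The problem is invariant under similarities, so we may place the foci at $\pm2$. Choose $\delta_0$ so small that Definition \ref{def-data} applies on $\{\dist(z,D_2)>d\}$ and all the preceding smallness conditions hold. That set is connected, so $\Lambda=\wt\Lambda$ on all of it. By Proposition \ref{prop-H} and Lemma \ref{lem-gpt}(b), it suffices to prove that $\sA=\wt\sA$. There is nothing to prove if both vanish, so by symmetry we assume that $\sA\ne0$.

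By \eqref{holpart} and Proposition \ref{prop-scalar}, $\eta(t)=\wt\eta(t)$ near $-\infty$, and hence for all $t\le t_0+1$. Proposition \ref{prop-free} gives $\Psi\equiv\wt\Psi$.

At the second end, with $\eta=0$, put
\[
g=(I-k^-\sA_\xi)^{-1}E,\qquad v=\sA_\xi g,
\]
so that $g=E+k^-v$ and $\cR[k^-]=v\cdot E$. Expanding \eqref{Psi} in powers of $\tau$ gives
\[
\Psi=\beta\tau\,v\cdot E+\tau^2\Big(\beta\,v\cdot\Pi v+\beta^2\,\cR[k^-]\,\p_\eta\cR[k^-]\Big)+O(\tau^3),
\]
where the coefficients are evaluated at $\eta=0$. Of the displayed terms, only $v\cdot\Pi v$ depends on $\theta$. Comparing the coefficients of $\tau$ and of $\tau^2e^{ij\theta}$ in $\Psi$ and $\wt\Psi$, we obtain, identically in $\xi$,
\begin{equation}\label{compare}
v\cdot E=\wt v\cdot E,\qquad (v\cdot E_{p_j})^2=(\wt v\cdot E_{p_j})^2\quad(j\ne0).
\end{equation}
For each $j\ne0$, one of the two holomorphic functions $(v\mp\wt v)\cdot E_{p_j}$ vanishes identically. The same sign occurs for infinitely many $j$. By Lemma \ref{lem-elem}(b), either $v\equiv\wt v$ or $v\equiv-\wt v$.

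If $v\equiv-\wt v$, the first identity in \eqref{compare} gives $\cR[k^-]\equiv0$, contrary to Lemma \ref{lem-nonzero}. So $v\equiv\wt v$. Then $g=E+k^-v=\wt g$, and therefore $(\sA-\wt\sA)_\xi\,g\equiv0$. Lemma \ref{lem-elem}(a) gives $\sA=\wt\sA$.
\end{proof}

\subsection{Recovery of the object from rigid motions}

Rotations separate the tensors $A_{mn}$ by order. We therefore need only the following independence property within each order.

\begin{lem}\label{lem-indep}
Under the hypotheses of Theorem \ref{thm-rot}, let $F=F_j$. For each $k\ge2$, the functions $F^{(m)}F^{(k-m)}$, $1\le m\le k/2$, are linearly independent.
\end{lem}

\begin{proof}
Suppose that $\sum c_mF^{(m)}F^{(k-m)}=0$.

For the ellipse, $F$ is a multiple of $u^l$. The series $u=z^{-1}+z^{-3}+2z^{-5}+\cdots$ has the Catalan numbers as coefficients. Hence
\[
u^l=\int_0^\infty e^{-zs}s^{l-1}g(s^2)\,ds,\qquad\Re z>2,
\]
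where $g$ is entire and all its Taylor coefficients are positive. The convolution theorem gives
\[
\int_0^1P(x)\,(x(1-x))^{l-1}\,g(s^2x^2)\,g(s^2(1-x)^2)\,dx=0\qquad\text{for all }s,
\]
where $P(x)=\sum c_m\big(x^m(1-x)^{k-m}+x^{k-m}(1-x)^m\big)$. The coefficient of $s^{2n}$ in $g(s^2x^2)g(s^2(1-x)^2)$ is a polynomial of degree exactly $2n$, invariant under $x\mapsto1-x$. These coefficients span all invariant polynomials, including $\overline P$. Thus $P=0$, and all $c_m$ vanish.

In the other case, $\varphi_j$ is smooth, because $\lambda_j\ne0$ and $\mathcal K^*$ has a smooth kernel. So $F$ is smooth up to the boundary. No derivative of $F$ vanishes identically, and hence none vanishes on a boundary arc. Suppose that the relation is nontrivial, and let $m$ be the least index with $c_m\ne0$. Then $m<k/2$. Choose a point $x_0$ inside the nowhere analytic arc with $F'(x_0)F^{(m)}(x_0)\ne0$. Near $x_0$, the relation expresses $F^{(k-m)}$ as a holomorphic function of lower derivatives. By local existence and uniqueness for this differential equation, $F$ extends holomorphically across $x_0$.

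Inside $D_2$, write $(\frac12-\lambda_j)^{1/2}\cS\varphi_j=2\Re F_{\rm in}$ with $F_{\rm in}$ holomorphic. The jump relations give, on $\p D_2$,
\[
2F_{\rm in}=(1+\kappa)F+(1-\kappa)\overline F+\text{const},\qquad
\kappa=\frac{\lambda_j-1/2}{\lambda_j+1/2}<0.
\]
Near $x_0$, both $F$ and $\overline F$ are therefore boundary values of functions holomorphic on the inner side. Let $\phi$ map the upper half-plane conformally onto $D_2$, with $\phi(0)=x_0$. By reflection, $F\circ\phi$ extends holomorphically across $0$. Since $F'(x_0)\ne0$, so does $\phi$. The arc then contains an analytic subarc, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rot}]
By analyticity, the data agree for all $|z|>R$ and $|\gamma|=1$. For each $\gamma$, \eqref{holpart} shows that the two objects give the same eigenvalue near $\lambda_j$ of
\[
T(z,\infty;\gamma)=\Big(\lambda_i\delta_{il}+\sum_{m,n\ge1}\gamma^{m+n}A_{mn}\frac{F_i^{(m)}(z)F_l^{(n)}(z)}{m!\,n!}\Big)_{i,l}.
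\]
For fixed large $z$, this eigenvalue is holomorphic in $|\gamma|\le1$, so the equality extends to that disk. As $\gamma\to0$, both normalized eigenvectors tend to the $j$th basis vector. Suppose that $k$ is the lowest order at which $A$ and $\wt A$ differ. The coefficient of $\gamma^k$ in \eqref{ale} gives
\[
\sum_{m+n=k}(A-\wt A)_{mn}\frac{F_j^{(m)}(z)F_j^{(n)}(z)}{m!\,n!}=0\qquad\text{for all large }z.
\]
Since $A-\wt A$ is symmetric, this contradicts Lemma \ref{lem-indep}. Hence $A=\wt A$. Proposition \ref{prop-H} and Lemma \ref{lem-gpt}(b) complete the proof.
\end{proof}

\section{Conclusion}

In the quasi-static model, one dipolar resonance of a translated ellipse determines the shape and the permittivity of any small object, although the truncated first-order shift does not determine its CGPTs. With rotations, one resonance determines objects of any size.

Three questions remain open. (i) Theorem \ref{thm-main} uses the explicit continuation of the modes of an ellipse, and the object must fit between the foci. We do not know whether translations suffice for other sensors or for large objects. (ii) Theorem \ref{thm-rot} does not cover every sensor; in particular, it leaves out analytic boundaries other than ellipses. (iii) The proofs use exact data and give no stability estimate.

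\begin{thebibliography}{99}

\bibitem{Ale} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem{AC} H. Ammari and M. J. Colbrook, On the planar Neumann--Poincar\'e inverse spectral problem, arXiv:2610.29661.

\bibitem{ADKL} H. Ammari, Y. Deng, H. Kang and H. Lee, Reconstruction of inhomogeneous conductivities via the concept of generalized polarization tensors, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014); arXiv:1211.4495.

\bibitem{book} H. Ammari and H. Kang, \emph{Polarization and Moment Tensors}, Applied Mathematical Sciences 162, Springer, 2007.

\bibitem{APRYZ} H. Ammari, M. Putinar, M. Ruiz, S. Yu and H. Zhang, Shape reconstruction of nanoparticles from their associated plasmonic resonances, arXiv:1602.05268.

\bibitem{part1} H. Ammari, M. Ruiz, S. Yu and H. Zhang, Reconstructing fine details of small objects by using plasmonic spectroscopic data, \emph{SIAM J. Imaging Sci.} 11 (2018), 1--23; arXiv:1704.04870.

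\bibitem{part2} H. Ammari, M. Ruiz, S. Yu and H. Zhang, Reconstructing fine details of small objects by using plasmonic spectroscopic data. Part II: The strong interaction regime, arXiv:1712.02639.

\bibitem{AK} K. Ando and H. Kang, Analysis of plasmon resonance on smooth domains using spectral properties of the Neumann--Poincar\'e operator, \emph{J. Math. Anal. Appl.} 435 (2016), 162--178.

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, \emph{Ann. of Math.} 163 (2006), 265--299.

\bibitem{HHR} M. Hanke, N. Hyv\"onen and S. Reusswig, An inverse backscatter problem for electric impedance tomography, \emph{SIAM J. Math. Anal.} 41 (2009), 1948--1966.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976, Chapter VII.

\bibitem{ZQC} M. Zhao, J. Qi and X. Chen, A new approach to inverse Sturm--Liouville problems based on point interaction, arXiv:2407.17223.

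\end{thebibliography}

\end{document}
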